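\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[round]{natbib}
\usepackage[margin=1.2in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hp}{\widehat p}

\begin{document}

\title{\textbf{Asymptotic Minimaxity of a General Class of Shrinkage Priors in Predictive Density Estimation Under Unknown Sparsity}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Suppose $X\sim N(\theta,I_n)$ is observed and the density of a future vector $Y\sim N(\theta,rI_n)$ is to be estimated under Kullback--Leibler loss. When $\theta$ has at most $s=o(n)$ non-zero entries and $r$ is fixed, the minimax risk is asymptotic to $s\log(n/s)/(1+r)$. The procedures known to attain this constant use the value of $s$. We show that it is attained without knowledge of $s$, and without any condition on the signals, by fully Bayesian predictive densities based on one-group priors with regularly varying tails. For $s\to\infty$ these include the horseshoe with a half-Cauchy hyperprior. The same densities are exactly minimax over strong and weak $\ell_p$ balls. We then allow $r\to0$ at any rate, which amounts to predicting a long stream of observations. The minimax risk becomes $s\{\log(n/s)/(1+r)+\frac12\log(1+1/r)\}$, while a global--local prior of tail index $a$ has $\frac12+a$ in place of $\frac12$. The horseshoe can therefore lose a factor of up to two. A single three parameter beta prior, with a hyperprior on its shape, is exactly minimax for all $1\le s=o(n)$ and all bounded $r$. These results follow from non-asymptotic bounds that hold over general symmetric sparse classes. The proofs carry the regular variation argument of \citet{GTGC} from multiple testing over to prediction.
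\end{abstract}

\section{Introduction}

Forecasting, data compression and sequential decision making all call for a full distribution of future data. A predictive density supplies one, and its quality is usually measured by the Kullback--Leibler divergence from the true density. In high dimensions the unknown mean is often sparse, but neither the degree of sparsity nor the amount of data to be predicted is known when the prior is chosen. It is therefore of interest to know whether one prior can be optimal whatever these turn out to be.

We work with independent vectors $X\sim N(\theta,I_n)$ and $Y\sim N(\theta,rI_n)$, of which only $X$ is observed. The risk of a predictive density $\hp(y|x)$ and the minimax risk over $\Theta\subset\mathbb R^n$ are
\[
\rho(\theta,\hp)=E_\theta\log\frac{p_\theta(Y)}{\hp(Y|X)},\qquad
R(\Theta)=\inf_{\hp}\sup_{\theta\in\Theta}\rho(\theta,\hp).
\]
We put $w=1+1/r$. By sufficiency, $r=1/N$ corresponds to predicting $N$ further copies of $X$ under cumulative logarithmic loss. Small $r$ thus means a long horizon.

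The Bayes rule for this loss is the posterior predictive density \citep{A75}. Without sparsity the minimax risk is $\frac n2\log w$ \citep{LB04}, and shrinkage improves on the invariant rule \citep{K01,GLX06}. For the class $\ell_0[s]$ of vectors with at most $s$ non-zero entries, and fixed $r$, \citet{MJ15} proved that
\begin{equation}\label{MJ}
R(\ell_0[s])\sim \frac{s\log(n/s)}{1+r}\qquad\text{as } s/n\to0 .
\end{equation}
\citet{MJ22} constructed proper Bayes rules attaining (\ref{MJ}). Both papers use $s$ to build the procedure. For unknown $s$, \citet{R23} obtained rates for hierarchical spike-and-slab priors, and \citet{ZR26} studied the hierarchical horseshoe under a condition on signal strength. For sparse Poisson counts, exact adaptation was achieved by \citet{YKK21}. To our knowledge it has remained open whether any procedure attains the constant in (\ref{MJ}) adaptively. In quadratic estimation the corresponding question was answered by \citet{ABDJ}.

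One-group shrinkage priors, such as the horseshoe of \citet{CPS10}, are natural candidates. Their estimation properties are studied in \citet{GC17} and \citet{PSV17}, among others. In multiple testing, \citet{GTGC} showed how to treat a whole class of them at once. If the local variance has a regularly varying tail, Karamata's theorem shows that one number, the prior probability of a variance above the noise level, controls both the shrinkage of noise and the mass left for signals. That number plays the part of the mixing proportion in a two-groups model. This is the idea on which we build.

Prediction raises a difficulty of its own. The predictive risk is a difference of two divergences, each of which is unbounded over $\ell_0[s]$. A prior mass bound on the first is therefore not enough. The second must be bounded from below, uniformly over the global parameter, and so accurately that the unbounded parts cancel. We obtain such a bound from the Donsker--Varadhan inequality with a product test function. This gives the risk at every sparse vector, and with it exact adaptive minimaxity. It also shows that at long horizons the tail index enters the leading constant, and it indicates how to repair this.

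Section 2 introduces the priors. Section 3 gives the framework and the main results, and compares them with earlier work. Section 4 contains the inequalities on which they rest, and Section 5 is a discussion. All proofs are in the Appendix.

\subsection{Notations and Definitions}

We write $\phi_v$ for the $N(0,v)$ density, $\phi=\phi_1$, and $Z$ for a standard normal variable. The relation $a_n\sim b_n$ means $a_n/b_n\to1$, and $a\asymp b$ means that $a/b$ is bounded away from zero and infinity. A positive measurable function $f$ is \emph{regularly varying} with index $\beta$ if $f(tz)/f(z)\to t^\beta$ as $z\to\infty$ for each $t>0$. It is \emph{slowly varying} if $\beta=0$. A set $\Theta$ is \emph{solid and symmetric} if $\theta'\in\Theta$ whenever $\theta\in\Theta$ and $|\theta'_i|\le|\theta_{\sigma(i)}|$ for all $i$ and some permutation $\sigma$.

\section{The one-group priors and the induced predictive densities}

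Our priors have the form
\[
\theta_i\,|\,V_i\stackrel{ind}{\sim}N(0,V_i),\qquad V_i\,|\,\gamma\stackrel{iid}{\sim}F_\gamma,\qquad \gamma\sim h,
\]
where $\gamma$ is a global parameter. The induced predictive density is $\int p_\theta(y)\,\Pi(d\theta|x)$, where $\Pi(\cdot|x)$ is the posterior.

\subsection{Priors with a global scale}

Let $\gamma=\tau$ and $V_i=\tau^2\lambda_i^2$. As in \citet{GTGC}, the local variance $\lambda_i^2$ has density
\begin{equation}\label{scale}
\pi(v)=Kv^{-a-1}L(v),\qquad v>0,
\end{equation}
with $L$ positive and slowly varying. We assume that $0<a<1$, and that $\Pr(\lambda_i^2\le v)\le C_0v^{c_0}$ for all $v>0$ and some $C_0,c_0>0$. We call these \emph{scale priors} and write $\hp_a$ for the predictive density.

The class contains the three parameter beta priors of \citet{ADC11}, with $\pi(v)\propto v^{\alpha-1}(1+v)^{-\alpha-a}$. It also contains the generalized double Pareto priors of \citet{ADL13} with shape parameter $2a$. Form (\ref{scale}) is verified for both in \citet{GTGC}. The condition at zero is immediate for the first family, and the second has a bounded mixing density. The horseshoe, Strawderman--Berger and standard double Pareto priors all have $a=\frac12$.

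We call a fixed hyperprior \emph{regular} if $h([x/2,x])\ge c_1x^{C_1}$ for $0<x\le1$ and some $c_1,C_1>0$. The half-Cauchy and uniform distributions are regular.

\subsection{A three parameter beta prior with a global shape}

Let $\gamma=\alpha\in(0,\frac12]$. Give $V_i$ and $\alpha$ the densities
\begin{equation}\label{shape}
\pi_\alpha(v)=\frac{v^{\alpha-1}(1+v)^{-\alpha-1/2}}{\mathrm B(\alpha,\frac12)},\qquad h(\alpha)=\frac{\log 2}{\alpha\log^2\alpha}.
\end{equation}
The value $\alpha=\frac12$ is the horseshoe with unit scale. The use of a small $\alpha$ to express sparsity is due to \citet{BG19}. We call (\ref{shape}) the \emph{shape prior} and write $\hp_*$ for its predictive density. This prior is proper and has no tuning parameter.

\section{Asymptotic framework and the main results}

\subsection{Sparse classes and the risk functional}

Let $1\le k<n$ be an effective number of signals. Put $\eps=k/n$ and $\Lambda=\log(n/k)$.

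\begin{assumption}\label{ass}
For a constant $A\ge1$, the vector $\theta$ satisfies $\sum_{i=1}^n\min(w\theta_i^2,\Lambda)\le Ak\Lambda$.
\end{assumption}

Every $\theta\in\ell_0[s]$ satisfies this with $k=s$ and $A=1$. No upper or lower bound on the signals is imposed. Define
\[
H(\theta)=\sum_{i=1}^n\min\Big(\frac{\theta_i^2}2,\Lambda\Big),\qquad
U(\theta)=\sum_{i=1}^n\log\Big(1+\frac{w\min(\theta_i^2,1)}{\Lambda}\Big),
\]
\[
\Psi_b(\theta)=\frac{H(\sqrt w\,\theta)}{1+r}+b\,U(\theta),\qquad \Psi_b(\Theta)=\sup_{\theta\in\Theta}\Psi_b(\theta).
\]
The first term of $\Psi_b$ is the cost of locating the signals. The second is the cost of learning their values.

For a scale prior, let $\mu(z)=E\min(1,\lambda_1^2/z)$ and define $\tau_0$ by $\mu(\tau_0^{-2})=\eps$. The hyperprior, which may depend on $n$, enters only through
\[
\Gamma=\max_{t\in\{1,w\}}\Big\{-\log h\Big(\Big[\frac{\tau_0}{2\sqrt t},\frac{\tau_0}{\sqrt t}\Big]\Big)\Big\},
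\]
which we assume to be finite.

\emph{Convention.} All non-asymptotic statements hold for $\Lambda\ge\Lambda_0$. The positive constants $\Lambda_0,c,C$ depend only on $A$, on the law (\ref{scale}), and on $\delta$ where it appears. They do not depend on $n,k,r$ or $\theta$.

\subsection{Main Theoretical Results}

The first theorem identifies the minimax risk and shows that the shape prior attains it.

\begin{thm}\label{main1}
Let $\Theta$ be solid and symmetric, and suppose that all its elements satisfy Assumption \ref{ass}. Then, for every $r>0$,
\[
\Psi_{1/2}(\Theta)-Ck\sqrt\Lambda\;\le\; R(\Theta)\;\le\;\sup_{\theta\in\Theta}\rho(\theta,\hp_*)\;\le\;\Psi_{1/2}(\Theta)+Ck\big\{\sqrt\Lambda+\log(1+\log w)\big\}.
\]
\end{thm}

The second gives the maximum risk of every scale prior.

\begin{thm}\label{main2}
Let $\Theta$ be as in Theorem \ref{main1}. For every scale prior, every $r>0$ and every $\delta\in(0,\frac12)$,
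\[
\Psi_{a+1/2-\delta}(\Theta)-C(k\sqrt\Lambda+\Gamma)\;\le\;\sup_{\theta\in\Theta}\rho(\theta,\hp_a)\;\le\;\Psi_{a+1/2+\delta}(\Theta)+C(k\sqrt\Lambda+\Gamma).
\]
If $h$ is regular, then $\Gamma\le C'(\Lambda+\log w)$, with $C'$ depending also on $h$.
\end{thm}

For nearly black vectors the two theorems take the following form.

\begin{cor}\label{l0}
Let $1\le s=s_n=o(n)$, and let $r=r_n$ be any positive sequence that is bounded above.
\begin{enumerate}[(I)]
\item The shape prior is exactly minimax:
\[
\sup_{\theta\in\ell_0[s]}\rho(\theta,\hp_*)\sim R(\ell_0[s])\sim s\Big\{\frac{\log(n/s)}{1+r}+\frac12\log\Big(1+\frac1r\Big)\Big\}.
\]
\item If $s\to\infty$, then for every scale prior with a regular hyperprior,
\[
\sup_{\theta\in\ell_0[s]}\rho(\theta,\hp_a)\sim s\Big\{\frac{\log(n/s)}{1+r}+\Big(a+\frac12\Big)\log\Big(1+\frac1r\Big)\Big\}.
\]
Hence $\hp_a$ is exactly minimax if and only if $\log(1+1/r)=o(\log(n/s))$. In particular, it is exactly minimax for every fixed $r$.
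\end{enumerate}
\end{cor}

For example, take $s\asymp n^{\beta}$ with $0<\beta<1$, and a horizon of $N\asymp n^\zeta$ observations. The ratio of the maximum risk of the horseshoe to the minimax risk then tends to $(1-\beta+\zeta)/(1-\beta+\zeta/2)$. The reason is as follows. As data accumulate, $\tau$ must fall like $w^{-1/2}$ to keep the null coordinates cheap, and this multiplies the prior mass of each signal by $w^{-a}$. The shape prior need only divide $\alpha$ by $1+\log w$.

The next corollary covers approximate sparsity. Let $|\theta|_{(1)}\ge\dots\ge|\theta|_{(n)}$ be the ordered magnitudes.

\begin{cor}\label{lp}
Fix $r>0$ and $0<p<2$. Let $\eta=\eta_n\to0$ with $n\eta^p(\log\eta^{-p})^{-p/2}\to\infty$. Let $\Theta$ be the strong ball $\{\sum_i|\theta_i|^p\le n\eta^p\}$, with $c_p=1$, or the weak ball $\{|\theta|_{(i)}\le\eta(n/i)^{1/p}\text{ for all }i\}$, with $c_p=2/(2-p)$. Then
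\[
R(\Theta)\sim\frac{c_p}{1+r}\Big(\frac{1+r}{2r}\Big)^{p/2}n\eta^p(\log\eta^{-p})^{1-p/2}.
\]
This risk is attained asymptotically by $\hp_*$, and by $\hp_a$ for every scale prior with a regular hyperprior.
\end{cor}

\subsection{A comparison with earlier work on sparse prediction}

The constant for fixed $r$ in Corollary \ref{l0} is that of \citet{MJ15}. The minimax priors of \citet{MJ22} are calibrated to $s$. Their discrete priors also depend on $r$, and their spike-and-slab result restricts the magnitude of the signals. Our priors need none of this. The adaptive results of \citet{R23} concern the rate, whereas Corollary \ref{l0} gives the constant. We know of no earlier exact result for $r\to0$. For non-adaptive prediction under sparsity see also \citet{M13}. Our claim in Corollary \ref{lp} is the adaptive attainment of the constants.

The closest work is \citet{ZR26}, which treats the horseshoe both with $\tau$ calibrated to a known $s$ and with an exponential hyperprior of rate $n$. Theorem \ref{main2} covers that hyperprior. Indeed, for the horseshoe $\mu(z)\asymp z^{-1/2}$ on $[1,\infty)$, so $\tau_0\asymp k/n$ and $\Gamma\le C(k+\log w)$. For fixed $r$, their hierarchical procedure is therefore exactly minimax over the whole of $\ell_0[s]$, for every $1\le s=o(n)$.

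A sharp bound on quadratic risk would not yield these results. The predictive risk is half the integral, over precisions $t\in[1,w]$, of the quadratic risk of the posterior mean \citep{GLX06}. Inserting the minimax value $2s\log(n/s)/t$ gives the factor $\log w$, which exceeds $1/(1+r)=1-1/w$. One has to use the fact that no single $\theta$ is least favorable at all precisions.

\section{Some key inequalities and bounds on the predictive risk}

Let $D_t(\theta)$ be the Kullback--Leibler divergence of $N(\theta,I_n/t)$ from the marginal law of an observation of precision $t$ under the prior. The chain rule and the sufficiency of $(X+Y/r)/w\sim N(\theta,I_n/w)$ give the identity of \citet{GLX06}: for the induced predictive density $\hp$,
\begin{equation}\label{diff}
\rho(\theta,\hp)=D_w(\theta)-D_1(\theta).
\end{equation}
Also, $D_t(\theta)$ equals $D_1(\sqrt t\,\theta)$ computed with each $V_i$ replaced by $tV_i$.

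\subsection{Inequalities for the marginal densities}

For a random variance $V\ge0$, put
\[
M(y)=E\min(1,V/y),\qquad m(x)=E\phi_{1+V}(x),\qquad d(\vartheta)=\KL\big(N(\vartheta,1),m\big).
\]
We add a subscript $\gamma$ when $V\sim F_\gamma$. The function $M(y)$ is non-increasing and $yM(y)$ is non-decreasing.

\begin{lem}\label{marg}
For every law of $V$:
\begin{enumerate}[(i)]
\item $(1-M(1))\phi(x)\le m(x)\le\phi(x)+C(1+x^2)^{-1/2}M(1+x^2)$;
\item $d(\vartheta)\le\vartheta^2/2+2M(1)$ whenever $M(1)\le\frac12$;
\item $d(\vartheta)\le\frac12\log(3y)-\log\Pr(y<V\le2y)$, where $y=1+\vartheta^2$.
\end{enumerate}
\end{lem}

Parts (i) and (iii) play the roles of Theorems 4.2 and 4.3 of \citet{GTGC}. Regular variation makes them match, because it gives $M(y)\asymp\Pr(y<V\le2y)$ in the tail.

Define a reference function $M_*$ on $[1,\infty)$ by $M_*(y)=\mu(y/\tau_0^2)$ for a scale prior, and by $M_*(y)=\eps y^{-1/2}$ for the shape prior. Put
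\[
J(x)=\tfrac12\log(1+x^2)+\log\frac{\eps}{M_*(1+x^2)}.
\]
In both cases $M_*(1)=\eps$, $M_*(y)$ is non-increasing, and $yM_*(y)$ is non-decreasing. Consequently
\begin{equation}\label{Jprop}
0\le J(x)\le\tfrac32\log(1+x^2),\qquad |J(x)-J(x')|\le\tfrac32|x-x'|.
\end{equation}
Finally, let $u=2\sqrt\Lambda$ and $g(x)=\log(2|x|/u)\,1\{|x|>u\}$.

The next lemma holds for all values of the global parameter. It says that a value which favors the signals is penalized on the null coordinates.

\begin{lem}\label{glob}
Put $Q_\tau=\mu(\tau^{-2})+\max(0,\log\tau)$ for a scale prior, and $Q_\alpha=\alpha$ for the shape prior. For every $\gamma$:
\begin{enumerate}[(i)]
\item $M_\gamma(1)\le CQ_\gamma$;
\item $M_\gamma(y)\le C(1+Q_\gamma/\eps)^Ce^{CQ_\gamma}M_*(y)$ for all $y\ge1$;
\item $\int e^{-g}m_\gamma\le\exp(-cQ_\gamma/\Lambda^2)$.
\end{enumerate}
\end{lem}

\subsection{Bounds on the two divergences}

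Let $B_t=\{i:t\theta_i^2>\Lambda/16\}$. Under Assumption \ref{ass}, for $1\le t\le w$,
\begin{equation}\label{count}
|B_t|\le16Ak,\qquad\sum_{i\notin B_t}t\theta_i^2\le Ak\Lambda .
\end{equation}

\begin{thm}\label{low}
Under Assumption \ref{ass}, and whatever the hyperprior,
\[
D_t(\theta)\ge H(\sqrt t\,\theta)+\sum_{i\in B_t}J(\sqrt t\,\theta_i)-Ck\sqrt\Lambda .
\]
This holds for $t\in\{1,w\}$ for a scale prior, and for $t=1$ for the shape prior.
\end{thm}

\begin{thm}\label{up}
Under Assumption \ref{ass}, a scale prior satisfies, for $t\in\{1,w\}$,
\[
D_t(\theta)\le H(\sqrt t\,\theta)+\sum_{i\in B_t}J(\sqrt t\,\theta_i)+Ck+\Gamma .
\]
The shape prior satisfies
\[
D_w(\theta)\le H(\sqrt w\,\theta)+\tfrac12\sum_{i\in B_w}\log\{(1+\theta_i^2)(1+w\theta_i^2)\}+Ck\{\log\Lambda+\log(1+\log w)\}.
\]
\end{thm}

\subsection{The risk at a given vector and a lower bound for all procedures}

Put
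\[
G(\theta)=H(\sqrt w\,\theta)-H(\theta),\qquad W(\theta)=\sum_{i=1}^n\log\frac{\Lambda+w\theta_i^2}{\Lambda+\theta_i^2}.
\]

\begin{thm}\label{point}
Under Assumption \ref{ass}, for every $\delta>0$,
\begin{align*}
\big|\rho(\theta,\hp_a)-G(\theta)-(a+\tfrac12)W(\theta)\big|&\le\delta W(\theta)+C(k\sqrt\Lambda+\Gamma),\\
\rho(\theta,\hp_*)-G(\theta)-\tfrac12W(\theta)&\le Ck\{\sqrt\Lambda+\log(1+\log w)\}.
\end{align*}
\end{thm}

\begin{remark}
For fixed $r$, the leading term is $G$. The contribution of a coordinate to $G$ is largest at $\theta_i^2=2\Lambda/w$, and it vanishes for $\theta_i^2\ge2\Lambda$. The hardest signals are thus those that $X$ cannot detect but $(X,Y)$ just can.
\end{remark}

\begin{thm}\label{mm}
If $\Theta$ is solid and symmetric, and $\theta\in\Theta$ satisfies Assumption \ref{ass}, then $R(\Theta)\ge\Psi_{1/2}(\theta)-Ck\sqrt\Lambda$.
\end{thm}

\section{Discussion}

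Fully Bayesian one-group priors attain the minimax predictive risk, constant included, without knowledge of the sparsity. At a fixed horizon the tail index $a\in(0,1)$ does not affect the leading term. At long horizons it does, and then the way in which the global parameter is introduced matters. A global scale costs an additional $as\log w$, while a global shape costs nothing to first order.

Our results have limits. The corollaries assume that $r$ is bounded above, and the error terms are too large to determine the constant when $r$ grows like $\sqrt\Lambda$ or faster. For the half-Cauchy hyperprior we need $s\to\infty$, since we bound $\Gamma$ only by a multiple of $\Lambda+\log w$. We have not treated unknown variances or regression with correlated columns, where the test function used for Theorem \ref{low} no longer factorizes. The error terms vanish slowly in relative size, and we have not examined finite sample performance by simulation.

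\appendix
\section{Appendix}

\subsection{Some Properties of Regularly Varying Functions}

The following facts are Propositions 1.5.8 and 1.5.10 and Theorem 1.5.6 of \citet{BGT87}. Continuity extends the last of them from large $z$ to all $z\ge1$.

\begin{lem}\label{rv}
Let $0<a<1$.
\begin{enumerate}[(i)]
\item If $L$ is slowly varying, then $\int_z^\infty v^{-a-1}L(v)\,dv\sim z^{-a}L(z)/a$ as $z\to\infty$.
\item Let $f$ be positive, bounded and continuous on $(0,\infty)$, and regularly varying with index $-a$. Then $\int_0^zf\sim zf(z)/(1-a)$. Moreover, for each $\delta>0$ there is a $C$ such that
\[
\Big|\log\frac{f(z)}{f(z')}-a\log\frac{z'}z\Big|\le\delta\log\frac{z'}z+C,\qquad z'\ge z\ge1.
\]
\end{enumerate}
\end{lem}

For a scale prior, $\bar F(z)=\Pr(\lambda_1^2>z)$ is regularly varying with index $-a$. Hence
\[
\mu(z)=\frac1z\int_0^z\bar F\sim\frac{\bar F(z)}{1-a},\qquad \Pr(z<\lambda_1^2\le2z)\sim(1-2^{-a})\bar F(z).
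\]
Both functions are positive and continuous, so
\begin{equation}\label{kar}
\Pr(z<\lambda_1^2\le2z)\ge c\,\mu(z),\qquad z\ge1 .
\end{equation}
Lemma \ref{rv}(ii) applies to $\mu$. With $\delta=a/2$ it gives
\begin{equation}\label{pot}
(\tau'/\tau)^a\le C\,\mu(\tau'^{-2})/\mu(\tau^{-2}),\qquad0<\tau\le\tau'\le1 .
\end{equation}
Note that $M_\tau(y)=\mu(y/\tau^2)$, and that $\tau_0\le1$ once $\Lambda_0$ is large.

For the shape prior, $1/\mathrm B(\alpha,\frac12)\asymp\alpha$ on $(0,\frac12]$. Thus
\[
\pi_\alpha(v)\asymp\alpha\,v^{-1}(1+v)^{-1/2}\{v/(1+v)\}^\alpha .
\]
Bounding the last factor by one and integrating, we get
\begin{equation}\label{sh1}
M_\alpha(y)\le C\alpha y^{-1/2}\quad(y\ge1),\qquad M_\alpha(1/w)\le C\alpha(1+\log w).
\end{equation}
If $t\ge1$, $v\ge1/t$ and $\alpha(1+\log t)\le1$, the last factor is at least $(2t)^{-\alpha}\ge e^{-1}$. Hence
\begin{equation}\label{sh2}
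\Pr\nolimits_\alpha(y<V\le2y)\ge c\alpha(1+y)^{-1/2}\qquad\text{if }y\ge1/t\text{ and }\alpha(1+\log t)\le1 .
\end{equation}

\subsection{Proofs}

We prove the results of Section 4 first, and then deduce those of Section 3.

\paragraph{Proof of Lemma \ref{marg}:}
We have $\phi_{1+v}\ge(1+v)^{-1/2}\phi\ge(1-\min(1,v))\phi$. This gives the lower bound in (i), and (ii) follows from it.

For the upper bound in (i), put $z^2=x^2/(1+v)$. Since $(1+v)(1+z^2)\ge1+x^2$,
\[
\partial_v\phi_{1+v}(x)\le(1+v)^{-3/2}z^2e^{-z^2/2}\le C(1+x^2)^{-3/2}.
\]
Also, $\phi_{1+v}(x)\le(1+x^2)^{-1/2}$ when $v\ge1+x^2$. Therefore
\[
\phi_{1+v}(x)\le\phi(x)+C(1+x^2)^{-1/2}\min\{1,v/(1+x^2)\},
\]
and we take expectations.

For (iii), if $y<v\le2y$ then $\phi_{1+v}(x)\ge(6\pi y)^{-1/2}e^{-x^2/(2y)}$. The claim follows because $E(\vartheta+Z)^2=y$ and $E\log\phi(Z)=-\frac12\log(2\pi e)$. \qed

\paragraph{Proof of Lemma \ref{glob}:}
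Let $\xi$ have density $m_\gamma$. Since $e^{-g}\le\frac12$ outside $[-u,u]$,
\begin{equation}\label{pen}
\int e^{-g}m_\gamma\le1-\tfrac12\Pr(|\xi|>u)\le1-c\Pr\nolimits_\gamma(V>u^2).
\end{equation}
For the shape prior, (i) and (ii) follow from (\ref{sh1}). Part (iii) follows from (\ref{pen}) and from (\ref{sh2}) with $t=1$.

Now consider a scale prior, and put $\tau'=\min(\tau,1)$. Part (i) holds by definition. If $\tau\le\tau_0$, then $M_\tau\le M_*$. If $\tau>\tau_0$, then $M_\tau\le(\tau/\tau_0)^2M_*$, and by (\ref{pot})
\[
(\tau/\tau_0)^2\le e^{2Q_\tau}(\tau'/\tau_0)^2\le Ce^{2Q_\tau}(Q_\tau/\eps)^{2/a}.
\]
This proves (ii).

For (iii), inequality (\ref{kar}) gives
\[
\Pr\nolimits_\tau(V>u^2)\ge c\mu(u^2/\tau'^2)\ge c\mu(\tau'^{-2})/u^2 .
\]
If $\tau\le u^8$, then $Q_\tau\le C\Lambda\,\mu(\tau'^{-2})$, and (iii) follows from (\ref{pen}). If $\tau>u^8$, we use $e^{-g(x)}\le\min(1,u/|x|)$ to obtain
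\[
\int e^{-g}m_\tau\le\Pr(V\le\tau)+\Pr(|\xi|\le\tau^{1/4},V>\tau)+u\tau^{-1/4}\le C_0\tau^{-c_0}+\tau^{-1/4}+\tau^{-1/8}.
\]
For large $\Lambda_0$ the right side is at most $\tau^{-c}$. Since $Q_\tau\le2\log\tau$ in this range, (iii) follows. \qed

\paragraph{Proof of Theorem \ref{low}:}
Rescaling a scale prior changes only its hyperprior, and the claim is uniform in the hyperprior. It is therefore enough to take $t=1$.

The Donsker--Varadhan inequality states that $\KL(P,P')\ge E_Pf-\log E_{P'}e^f$. Take $f(x)=\sum_if_i(x_i)$. Under the prior the coordinates of $X$ are independent given $\gamma$, so
\begin{equation}\label{DV}
D_1(\theta)\ge\sum_iEf_i(\theta_i+Z)-\sup_\gamma\sum_i\log\int e^{f_i}m_\gamma .
\end{equation}
Let $N$ consist of the $\lceil n/\Lambda\rceil$ indices outside $B_1$ with the smallest $|\theta_i|$. Let $S$ consist of the other indices outside $B_1$. By (\ref{count}), for large $\Lambda_0$, we have $|S|\ge n/2$ and
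\begin{equation}\label{N}
\sum_{i\in N}\theta_i^2\le4Ak,\qquad\max_{i\in N}\theta_i^2\le2A\eps\Lambda\le1 .
\end{equation}
We choose $f_i$ separately on the three sets.

\emph{Large coordinates.} Let $\psi=\phi+\eps e^{-J}$. For $i\in B_1$ take $f_i(x)=\log\{\phi(x-\theta_i)/\psi(x)\}$. Lemmas \ref{marg}(i) and \ref{glob}(ii) bound $m_\gamma/\psi$ uniformly in $x$, and give
\begin{equation}\label{nB}
\log\int e^{f_i}m_\gamma\le C\{1+\log(1+Q_\gamma/\eps)+Q_\gamma\}.
\end{equation}
Since $J(x)\le\frac32|x|$,
\begin{align*}
-\log\psi(x)&\ge J(x)+\min\big(\tfrac12x^2-\tfrac32|x|,\Lambda\big)-\log2\\
&\ge J(x)+\min\big(\tfrac12x^2,\Lambda\big)-C\sqrt\Lambda .
\end{align*}
For the second step, note that $\frac12x^2-\frac32|x|\ge\Lambda$ when $|x|\ge\sqrt{2\Lambda}+3$. By (\ref{Jprop}), the last expression is Lipschitz in $x$ with constant $\frac32+\sqrt{2\Lambda}$. Hence
\begin{equation}\label{eB}
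Ef_i(\theta_i+Z)\ge J(\theta_i)+\min(\theta_i^2/2,\Lambda)-C\sqrt\Lambda .
\end{equation}

\emph{Small coordinates.} Let $\chi(x)=\max(-u,\min(x,u))$. For $i\in S$ take $f_i(x)=\theta_i\chi(x)-\theta_i^2/2$. We have $E\chi(\vartheta+Z)=\int_0^\vartheta\Pr(|v+Z|<u)\,dv$. Also, $\Pr(|v+Z|\ge u)\le2\eps$ for $|v|\le\sqrt\Lambda/4$. Thus
\begin{equation}\label{eS}
Ef_i(\theta_i+Z)\ge\theta_i^2/2-2\eps\theta_i^2 .
\end{equation}
Since $|\theta_i\chi|\le\Lambda/2$, we have $0\le\cosh(\theta_i\chi)-1\le2\Lambda e^{\Lambda/2}\theta_i^2$. By Lemma \ref{marg}(i),
\[
\int(m_\gamma-\phi)_+=\int(\phi-m_\gamma)_+\le M_\gamma(1).
\]
Finally, $m_\gamma$ is even and $\int\cosh(\theta_i\chi)\phi\le e^{\theta_i^2/2}$. Using Lemma \ref{glob}(i), we conclude that
\begin{equation}\label{nS}
\int e^{f_i}m_\gamma=e^{-\theta_i^2/2}\Big\{1+\int(\cosh(\theta_i\chi)-1)m_\gamma\Big\}\le1+CQ_\gamma\Lambda e^{\Lambda/2}\theta_i^2 .
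\end{equation}

\emph{Smallest coordinates.} For $i\in N$ take $f_i=-g$. By (\ref{N}),
\begin{equation}\label{eN}
Eg(\theta_i+Z)\le E\big[(1+|Z|)1\{|Z|>u-1\}\big]\le C\eps .
\end{equation}

We now add the contributions. By (\ref{count}), (\ref{N}), (\ref{eB}), (\ref{eS}) and (\ref{eN}), the first sum in (\ref{DV}) is at least
\[
H(\theta)+\sum_{i\in B_1}J(\theta_i)-Ck\sqrt\Lambda .
\]
By (\ref{count}), (\ref{nB}), (\ref{nS}) and Lemma \ref{glob}(iii), the second sum is at most
\[
Ck\{1+\log(1+Q_\gamma/\eps)\}+CkQ_\gamma\Lambda^2e^{\Lambda/2}-cnQ_\gamma/\Lambda^3 .
\]
Since $n=ke^\Lambda$, half of the last term absorbs the middle one when $\Lambda_0$ is large. With $z=Q_\gamma/\eps$, what remains is at most
\[
k\sup_{z\ge0}\big\{C+C\log(1+z)-cz/\Lambda^3\big\}\le Ck\log\Lambda .
\]
This bound does not depend on $\gamma$, and the theorem follows. \qed

\paragraph{Proof of Theorem \ref{up}:}
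Let $d_{\gamma,t}$ be the function $d$ computed with $tV$ in place of $V$. Restrict the hyperprior to a set $T$ and apply Jensen's inequality, as in the prior mass bounds of \citet{B99}. This gives
\begin{equation}\label{jen}
D_t(\theta)\le-\log h(T)+\sup_{\gamma\in T}\sum_id_{\gamma,t}(\sqrt t\,\theta_i).
\end{equation}

For a scale prior, take $T=\{\tau:\tau_0/2\le\sqrt t\,\tau\le\tau_0\}$. On $T$ we have $E\min(1,tV)\le\eps$. By (\ref{kar}), we also have $\Pr(y<tV\le2y)\ge cM_*(y)$ for $y\ge1$. Lemma \ref{marg} then gives
\[
d_{\tau,t}(x)\le\min\big\{x^2/2+2\eps,\ \Lambda+J(x)+C\big\}.
\]
Use the first bound outside $B_t$. On $B_t$ the minimum is at most $\min(x^2/2,\Lambda)+J(x)+C$. Summing and using (\ref{count}) proves the first claim.

For the shape prior, take $t=w$ and $T=[\alpha_0/2,\alpha_0]$, where $\alpha_0=\eps/(1+\log w)$. Then
\[
-\log h(T)\le C+2\log\log(1/\alpha_0)\le C\{\log\Lambda+\log(1+\log w)\}.
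\]
On $T$, (\ref{sh1}) gives $E\min(1,wV)\le C\eps\le\frac12$. With $y=1+w\theta_i^2$, inequality (\ref{sh2}) gives $\Pr(y<wV\le2y)\ge c\alpha_0(1+\theta_i^2)^{-1/2}$. By Lemma \ref{marg}, $d_{\alpha,w}(\sqrt w\,\theta_i)$ is at most the smaller of $w\theta_i^2/2+C\eps$ and
\[
\Lambda+\log(1+\log w)+\tfrac12\log\{(1+\theta_i^2)(1+w\theta_i^2)\}+C .
\]
We sum as before. \qed

\paragraph{Proof of Theorem \ref{point}:}
We have $B_1\subset B_w$, and $0\le J(\theta_i)\le C\log\Lambda$ for $i\notin B_1$. In the bounds on $D_1$ we may therefore sum over $B_w$ instead of $B_1$, at a cost of $Ck\log\Lambda$.

Put $l_i=\log\{(1+w\theta_i^2)/(1+\theta_i^2)\}$. Each $l_i$ differs from the $i$-th term of $W$ by at most $\log\Lambda$. By (\ref{count}), the terms of $W$ outside $B_w$ add up to at most $Ak$. Hence
\begin{equation}\label{lW}
\Big|\sum_{i\in B_w}l_i-W(\theta)\Big|\le Ck\log\Lambda .
\end{equation}

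For a scale prior, (\ref{diff}) and Theorems \ref{low} and \ref{up} give
\[
\Big|\rho(\theta,\hp_a)-G(\theta)-\sum_{i\in B_w}\{J(\sqrt w\,\theta_i)-J(\theta_i)\}\Big|\le Ck\sqrt\Lambda+\Gamma .
\]
Apply Lemma \ref{rv}(ii) to $\mu$, with $z=(1+\theta_i^2)/\tau_0^2$ and $z'=(1+w\theta_i^2)/\tau_0^2$. This gives
\[
\big|J(\sqrt w\,\theta_i)-J(\theta_i)-(a+\tfrac12)l_i\big|\le\delta l_i+C ,
\]
and the first claim follows from (\ref{lW}).

For the shape prior, $J(x)=\log(1+x^2)$. Subtracting the bound of Theorem \ref{low} from that of Theorem \ref{up} leaves $G(\theta)+\frac12\sum_{i\in B_w}l_i$ plus the stated error. We conclude again by (\ref{lW}). \qed

\paragraph{Proof of Theorem \ref{mm}:}
We use independent blocks with one spike each, as is customary for sparse lower bounds \citep[see][]{MJ15}. For a prior on $\Theta$, let $I(t)$ be the mutual information between the parameter and an observation of precision $t$. By (\ref{diff}) the Bayes risk is $I(w)-I(1)$, and this is a lower bound for $R(\Theta)$. It is additive over independent blocks.

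Put $\nu_i=\sqrt w|\theta_i|$, and split the indices into
\[
K_1=\{\nu_i^2>\Lambda/2\},\qquad K_2=\{1/\Lambda<\nu_i^2\le\Lambda/2\},\qquad K_3=\{\nu_i^2\le1/\Lambda\}.
\]
Assumption \ref{ass} gives $|K_1|\le2Ak$, $|K_1\cup K_2|\le Ak\Lambda^2$ and $\sum_{K_2\cup K_3}\nu_i^2\le Ak\Lambda$. In particular, $|K_3|\ge n/2$.

Discard the $\lceil An/\Lambda\rceil$ indices of $K_3$ with the smallest $\nu_i$. Their values $\nu_i^2$ add up to at most $Ck$. Give each remaining index of $K_3$ a block of one coordinate. Give each index of $K_1\cup K_2$ a block of $q=\lfloor e^\Lambda/\Lambda^3\rfloor$ coordinates. The blocks of size $q$ occupy at most $An/\Lambda$ coordinates, so all blocks can be taken disjoint.

Independently in each block $i$, place one spike of height $\xi_i$, with $|\xi_i|\le|\theta_i|$, at a uniformly distributed position. Set all other coordinates to zero. The resulting vector belongs to $\Theta$. In block $i$ we have $I(1)\le E\xi_i^2/2$.

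\emph{Blocks in $K_2\cup K_3$.} Take $\xi_i=\pm|\theta_i|$ with a fair sign, and let $q_i$ be the block size. Rescale the observation of precision $w$ to have unit noise, and let $P$ be its marginal law. Then $I(w)=\nu_i^2/2-\KL(P,N(0,I))$, and
\[
\KL(P,N(0,I))\le\log\{1+\chi^2(P,N(0,I))\}=\log\Big(1+\frac{\cosh\nu_i^2-1}{q_i}\Big).
\]
The right side is at most $e^{\Lambda/2}/q$ on $K_2$, and at most $\nu_i^4/2\le\nu_i^2/(2\Lambda)$ on $K_3$. These bounds add up to at most $Ck$. The blocks thus contribute at least $(1-1/w)\sum_{K_2\cup K_3}\nu_i^2/2-Ck$ to the Bayes risk. The terms of $U(\theta)$ indexed by $K_2\cup K_3$ add up to at most $Ak$.

\emph{Blocks in $K_1$.} Put $\nu=\min(\nu_i,\sqrt{2\log q})$, so that $\nu^2/2\ge\min(\nu_i^2/2,\Lambda)-C\log\Lambda$. Put $\Delta=\frac12\min(|\theta_i|,1)$ if $\nu_i^2>8\Lambda$, and $\Delta=0$ otherwise. Take $\xi_i$ uniform on $[\nu/\sqrt w,\ \nu/\sqrt w+\Delta]$. Then $\xi_i\le|\theta_i|$, and
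\[
I(1)\le\nu^2/(2w)+C\sqrt\Lambda .
\]
Let $j$ be the position of the spike. Let $O_l=\sqrt w\,\xi_i1\{l=j\}+Z_l$, $l\le q$, be the rescaled observations. By the chain rule, $I(w)=I(j;O)+I(\xi_i;O\,|\,j)$.

For any conditional law $\kappa(\cdot|O)$ on the positions, $I(j;O)\ge\log q+E\log\kappa(j|O)$. Choose $\kappa(l|O)\propto e^{\nu O_l}$. Use $\sqrt w\,\xi_i\ge\nu$, and apply Jensen's inequality to the variables $Z_l$ with $l\ne j$. Since $\log q\ge\nu^2/2$, we get
\[
-E\log\kappa(j|O)\le E\log\big(1+qe^{-\nu Z-\nu^2/2}\big)\le\log2+\log q-\nu^2/2+\nu .
\]
Hence $I(j;O)\ge\nu^2/2-C\sqrt\Lambda$.

For independent real variables, the entropy power inequality \citep[Theorem 17.7.3]{CT06} says that $\exp(2\times\text{differential entropy})$ is superadditive. Applied to $\sqrt w\,\xi_i+Z$, it gives
\[
I(\xi_i;O\,|\,j)\ge\tfrac12\log\Big(1+\frac{w\Delta^2}{2\pi e}\Big)\ge\tfrac12\log\Big(1+\frac{w\min(\theta_i^2,1)}\Lambda\Big)-\tfrac12\log9 .
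\]
The second step uses $\Lambda\ge8\pi e$ if $\Delta>0$, and $\nu_i^2\le8\Lambda$ if $\Delta=0$.

Each block in $K_1$ therefore contributes at least the $i$-th term of $\Psi_{1/2}(\theta)$ minus $C\sqrt\Lambda$. Adding over all blocks, and recalling that $1-1/w=1/(1+r)$, completes the proof. \qed

\paragraph{Proofs of Theorems \ref{main1} and \ref{main2}:}
Since $H(\theta)\ge H(\sqrt w\,\theta)/w$, we have $G(\theta)\le H(\sqrt w\,\theta)/(1+r)$.

Next we compare $W$ with $U$. If $\theta_i^2\le1$, the $i$-th term of $W$ is at most that of $U$. If $\theta_i^2>1$, it is at most $\log w\le\log(1+w/\Lambda)+\log\Lambda$. The terms outside $B_w$ add up to at most $Ak$. Hence $W(\theta)\le U(\theta)+Ck\log\Lambda$.

Theorem \ref{point} now gives the upper bounds in both theorems. Theorem \ref{mm} gives the lower bound in Theorem \ref{main1}.

For the lower bound in Theorem \ref{main2}, take $\theta\in\Theta$ and put
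\[
\theta_i'=\min\big\{|\theta_i|,\ \max(1,\sqrt{2\Lambda/w})\big\}.
\]
Then $\theta'\in\Theta$ and $H(\sqrt w\,\theta')=H(\sqrt w\,\theta)$. A coordinate with $\theta_i'^2\le2\Lambda/w$ contributes to $H(\theta')$ exactly $1/w$ times its contribution to $H(\sqrt w\,\theta')$. Any other coordinate lies in $B_w$ and has $\theta'_i\le1$. Thus
\[
G(\theta')\ge H(\sqrt w\,\theta)/(1+r)-Ck .
\]
Moreover, $\min(\theta_i^2,1)\le\theta_i'^2\le\min(\theta_i^2,2\Lambda)$, and so
\[
W(\theta')\ge U(\theta)-\sum_i\theta_i'^2/\Lambda\ge U(\theta)-2Ak .
\]
Apply Theorem \ref{point} at $\theta'$ and take the supremum over $\theta$.

Finally, (\ref{pot}) with $\tau=\tau_0$ and $\tau'=1$ gives $\log(1/\tau_0)\le C\Lambda$. This yields the bound on $\Gamma$ for a regular hyperprior. \qed

\paragraph{Proof of Corollary \ref{l0}:}
Take $k=s$ and $A=1$. Then
\[
\Psi_b(\ell_0[s])=s\Big\{\frac\Lambda{1+r}+b\log\Big(1+\frac w\Lambda\Big)\Big\},\qquad\Big|\log\Big(1+\frac w\Lambda\Big)-\log w\Big|\le\log\Lambda .
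\]
Since $r$ is bounded, both asserted risks are of order $s(\Lambda+\log w)$. The errors $s\sqrt\Lambda$ and $s\log(1+\log w)$ are of smaller order because $\Lambda\to\infty$. So is $\Gamma$ when $s\to\infty$. Apply Theorems \ref{main1} and \ref{main2}, and let $\delta\downarrow0$. \qed

\paragraph{Proof of Corollary \ref{lp}:}
Take $k=n\eta^p\{2\log(\eta^{-p})/w\}^{-p/2}$. Then $k\to\infty$ and $\Lambda\sim\log\eta^{-p}$. Put $x_0=\sqrt{2\Lambda/w}$ and $k'=n\eta^p/x_0^p$, so that $k'\sim k$ and
\[
H(\sqrt w\,\theta)=\Lambda\sum_i\min(\theta_i^2/x_0^2,1).
\]
On the strong ball the sum is at most $\sum_i|\theta_i/x_0|^p\le k'$. A vector with $\lfloor k'\rfloor$ entries equal to $x_0$ attains $\lfloor k'\rfloor$. On the weak ball the maximum of the sum is
\[
\sum_{i\le n}\min\{1,(k'/i)^{2/p}\}\sim\frac{2k'}{2-p}.
\]
Hence $\sup_\Theta H(\sqrt w\,\theta)\sim c_pk\Lambda$, and Assumption \ref{ass} holds with $A=2c_p+1$ for large $n$.

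Also $U(\theta)\le wAk$, so $\Psi_b(\Theta)\sim c_pk\Lambda/(1+r)$ for each fixed $b$. All error terms in Theorems \ref{main1} and \ref{main2} are $o(k\Lambda)$, and the result follows. \qed

\end{document}
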